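\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Ui}{\mathbf{U}^{\imath}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\aT}{\acute{\Theta}}
\newcommand{\Aq}{\mathscr{A}^q[\bm z^{\pm1}]}
\newcommand{\hX}{\widehat{X}}
\newcommand{\eps}{\epsilon}
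\newcommand{\Sym}{\mathrm{Sym}_{u_1,u_2}}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[A short proof of the iGKLO theorem]
{A short proof of the $\mathrm{i}$GKLO theorem for shifted affine
$\mathrm{i}$quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37.}
\keywords{Affine iquantum groups, GKLO representations, Serre relations}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lu, Wang and Weekes on
iGKLO representations of shifted affine iquantum groups, for all quasi-split
ADE types at once. The three Serre relations are deduced from the quadratic
relations by a single identity with linear coefficients. The proof also shows
that the original statement needs a factor $q$ at some vertices and, for some
values of its parameter $\theta$, an extra zero in the Cartan currents. We
determine exactly when.
\end{abstract}

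\maketitle

\section{Introduction}

Shifted Yangians and shifted quantum affine algebras act by explicit difference
operators. These GKLO representations go back to \cite{GKLO05a,GKLO05b}. In
their shifted form they tie the algebras to affine Grassmannian slices and
Coulomb branches; see \cite{KWWY14,FT19}.

Lu, Wang and Weekes found analogues for quasi-split symmetric pairs, first for
shifted iYangians \cite{LWW25} and then for shifted affine iquantum groups
$\Ui_\mu$ \cite[Theorem~3.1]{LWW26}. Their proof separates the split and
non-split diagrams, and checks the Serre relations by expanding triple products
of difference operators and matching them with residues. Split types were also
treated by Li and Prze\'zdziecki \cite{LP26}. Shen, Su, Wang and Xiong
\cite{SSWX26} treat quivers with involution whose fixed vertices are pairwise
non-adjacent, with a verification in three appendices. Most recently, Appel, Li,
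Prze\'zdziecki and Vlaar \cite{ALPV26} obtained iGKLO-type representations by
restricting ordinary GKLO representations along a map induced by a Drinfeld
coaction. This explains the shape of the formulas. As a proof it rests on two
direct verifications, each including Serre relations: that of the ordinary GKLO
homomorphism \cite[Appendix~C]{FT19}, and that of the shifted coaction in the
appendix of \cite{ALPV26}.

The aim of this paper is a proof that uses no outside result and computes no
triple product of difference operators. It has two steps.
\begin{itemize}
\item We index the summands of all the currents $B_i(u)$ by the vertices of one
quiver with involution. They are then given by one formula, and the quadratic
relations follow from one shift rule and one residue.
\item In any algebra satisfying the quadratic relations, the difference of the
two sides of each Serre relation is killed by
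\[
L=u_1+u_2-(q+q^{-1})v.
\]
For the iGKLO operators this difference is a finite sum of delta functions, so
it only remains to see whether $L$ vanishes on their supports.
\end{itemize}

The statement of \cite[Theorem~3.1]{LWW26} is not quite correct as printed, and
Theorem~\ref{thm} below is its corrected form, for the same diagrams, coweights
and parameters. Two of the changes are slight: some denominators must be added
to the target algebra, and a factor $q$ is missing when $c_{i,\tau i}=0$. The
third concerns a pair of adjacent $\tau$-fixed vertices, one of which carries
the constant term $\delta(u)$. There one Serre relation holds after its
denominator is cleared, but fails in expanded form. We compute the error
exactly, and it disappears when one parameter $z_{i,s}$ is set equal to $q$. See
Remarks~\ref{rem:changes} and~\ref{rem:counter}. These comments concern
\cite{LWW26} only; we have not compared our formulas term by term with those of
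\cite{LP26,SSWX26,ALPV26}.

Several ideas are borrowed. Checking quadratic relations by exchange relations
and residues is the method of \cite{GKLO05b,FT19,LWW26}. Indices for the
variables $w$ and $w^{-1}$ are combined in \cite[\S5.2]{LWW26} and
\cite{SSWX26}. For ordinary quantum loop algebras it is well known that, given
the quadratic relations, the Serre relations only matter on the wheels of Feigin
and Odesskii \cite{FO01}; see \cite{FJMM16,You12}. Explicit identities between
cubic and quadratic relations also appear in \cite{NW26}. Our contribution is to
apply this principle, through the multiplier $L$, to the inhomogeneous Serre
relations, whose right-hand sides it produces as well.

Section~\ref{sec:alg} recalls the algebra $\Ui_\mu$, and Section~\ref{sec:gklo}
states the theorem. The quadratic relations are proved in
Section~\ref{sec:quad} and the Serre relations in Section~\ref{sec:serre}.

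\section{Shifted affine $\mathrm{i}$quantum groups}\label{sec:alg}

In this section, we fix notation and recall the presentation of $\Ui_\mu$.

\subsection{Notation}

Let $(c_{ij})_{i,j\in\I}$ be a Cartan matrix of type ADE with simple roots
$\alpha_i$. Let $\tau$ be a diagram involution, possibly trivial, with fixed set
$\I_0$. We write $i\leftrightarrow j$ when $c_{ij}=-1$. Put $[2]=q+q^{-1}$ and
$\delta(u)=\sum_{r\in\bZ}u^r$, and let $\Sym$ denote the sum over both orders of
$u_1,u_2$. The functions
\[
g_c(u,v)=\frac{u-q^cv}{q^cu-v},\qquad g(u,v):=g_{-1}(u,v)=\frac{qu-v}{u-qv}
\]
depend only on $u/v$ and satisfy
\begin{equation}\label{g}
g_0=1,\qquad g_c(u,v)g_c(v,u)=1,\qquad
g_2(u,v)=\frac{1}{g(qu,v)\,g(q^{-1}u,v)}.
\end{equation}

For a rational function $\phi(u)$, let $\phi^+$ and $\phi^-$ be its expansions
at $\infty$ and at $0$, and put $\res_x\phi=\mathrm{Res}_{u=x}\,\phi(u)\,du/u$.
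If the poles $x\neq0,\infty$ of $\phi$ are simple, then
\begin{equation}\label{pf}
\phi^+(u)-\phi^-(u)=\sum_x\delta(x/u)\res_x\phi .
\end{equation}
Indeed, this holds for Laurent polynomials and for $(1-x/u)^{-1}$, so it holds
by partial fractions. We also use $\phi(u)\delta(x/u)=\phi(x)\delta(x/u)$
without comment.

\subsection{The Drinfeld presentation}

Let $\mu$ be an integral coweight and $\ell_i=\langle\mu,\alpha_i\rangle$.
Consider the series
\[
B_i(u)=\sum_{s\in\bZ}B_{i,s}u^{-s},\qquad
\aT_i(u)=\bK_{\tau i}\Big(u^{\ell_{\tau i}}
+(q-q^{-1})\sum_{r>-\ell_{\tau i}}\Theta_{i,r}u^{-r}\Big),
\]
and set
\begin{align*}
R_{ij}(u,v)&=(u-q^{c_{ij}}v)B_i(u)B_j(v)+(v-q^{c_{ij}}u)B_j(v)B_i(u),\\
\bS_{ij}&=\Sym\big(B_i(u_1)B_i(u_2)B_j(v)-[2]B_i(u_1)B_j(v)B_i(u_2)\\
&\hskip7cm+B_j(v)B_i(u_1)B_i(u_2)\big).
\end{align*}
Let $\gamma_i$ be $(q^{-1}-q)^{-1}$, $(q-q^{-1})^{-1}$ or $(q^2-1)^{-1}$
according as $c_{i,\tau i}$ is $2$, $0$ or $-1$.

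\begin{dfn}[{\cite[Definition~2.4]{LWW26}}]
The $\bC(q)$-algebra $\Ui_\mu$ has generators $\bK_i^{\pm1}$, $\Theta_{i,r}$,
$B_{i,s}$ and relations
\begin{align}
[\aT_i(u),\aT_j(v)]&=0,\label{HH}\\
B_j(v)\aT_i(u)&=g_{c_{ij}}(u,v)\,g_{c_{\tau i,j}}(u^{-1},v)\,\aT_i(u)B_j(v),
\label{HB}\\
R_{ij}(u,v)&=\delta_{\tau i,j}\,\gamma_i\,\delta(uv)(u-v)
\big(\aT_i(u)-\aT_j(v)\big),\label{BB}\\
[B_i(u),B_j(v)]&=\delta_{\tau i,j}\,\gamma_i\,\delta(uv)
\big(\aT_i(u)-\aT_j(v)\big)\qquad\text{if }c_{ij}=0,\label{BB0}
\end{align}
together with the Serre relations $\bS_{ij}=\bT_{ij}$ for $i\leftrightarrow j$.
Here $\bT_{ij}=0$ if $\tau i\notin\{i,j\}$, and
\begin{align}
\bT_{ij}&=\frac{\delta(u_1u_2)(u_1-u_2)v}{(u_1-qv)(u_2-qv)}
\big(\aT_i(u_1)-\aT_i(u_2)\big)B_j(v)&&\text{if }\tau i=i,\label{S2}\\
\bT_{ij}&=\Sym\frac{\delta(u_2v)(1+q^2)(u_2-v)v}{(qu_1-v)(v-q^2u_1^{-1})}
\big(\aT_i(u_2)-\aT_j(v)\big)B_i(u_1)&&\text{if }\tau i=j.\label{S3}
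\end{align}
\end{dfn}

Rational factors are read as follows. In a term containing $\aT_k(t)$, use the
delta function, if there is one, to replace the variable paired with $t$ by
$t^{-1}$, and then expand in $t^{-1}$. The coefficients of this expansion are
Laurent polynomials in the remaining variable, so every coefficient of every
relation is a finite sum. This is the reading used in \cite[\S5.2.2]{LWW26}.

\section{$\mathrm{i}$GKLO representations}\label{sec:gklo}

In this section, we define the difference operators and state the theorem.

\subsection{Ring of difference operators}

Let $\lambda$ be a dominant integral coweight with
$\lambda-\mu=\sum_i\bv_i\alpha_i^\vee$, $\bv_i\in\bZ_{\geqslant0}$, and let
$\bw_i=\langle\lambda,\alpha_i\rangle$. Choose $\theta_i\in\{0,1\}$ with
\begin{equation}\label{theta}
\theta_i=0\ \text{ if }i\notin\I_0,\qquad
\theta_i\theta_j=0\ \text{ if }i\leftrightarrow j.
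\end{equation}

Let $\bF$ be the field of rational functions over $\bC(q^{1/2})$ in variables
$w_{i,r}^{1/2}$ ($1\leqslant r\leqslant\bv_i$) and $z_{i,s}$
($1\leqslant s\leqslant\bw_i$). Adjoin commuting invertible operators
$\partial_{i,r}$ such that
$\partial_{i,r}w_{i,r}^{1/2}=qw_{i,r}^{1/2}\partial_{i,r}$ and $\partial_{i,r}$
commutes with the other variables. We compute in the resulting ring
$\mathscr D$. The target algebra $\Aq$ is its $\bC(q^{1/2})$-subalgebra
generated by all $z_{i,s}^{\pm1}$, $w_{i,r}^{\pm1/2}$, $\partial_{i,r}^{\pm1}$
and the inverses of
\[
1-q^mw_{i,r},\qquad w_{i,r}-q^mw_{i,s}\ \ (r\ne s),\qquad
1-q^mw_{i,r}w_{k,s}\ \ (k=i,\tau i),\qquad m\in\bZ .
\]
Put $\Ui_\mu[\bm z^{\pm1}]=\Ui_\mu\otimes_{\bC(q)}\bC(q^{1/2})[\bm z^{\pm1}]$
and
\begin{gather*}
W_i(u)=\prod_{r=1}^{\bv_i}w_{i,r}^{-1/2}\Big(1-\frac{w_{i,r}}u\Big),\qquad
Z_i(u)=\prod_{s=1}^{\bw_i}\Big(1-\frac{z_{i,s}}u\Big),\\
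\W_i(u)=W_i(u)W_{\tau i}(u^{-1}),\qquad \Z_i(u)=Z_i(u)Z_{\tau i}(u^{-1}),\qquad
\W_{i,r}(u)=\frac{\W_i(u)}{1-w_{i,r}/u}.
\end{gather*}

\subsection{The theorem}

Orient the diagram so that $i\to j$ implies $\tau j\to\tau i$, unless both $i$
and $j$ lie in $\I_0$. Let $\wp_i=\frac12$ if $i\leftarrow\tau i$, let
$\wp_i=-\frac12$ if $i\to\tau i$, and let $\wp_i=0$ otherwise. Fix scalars
$\zeta_i\in\bC(q^{1/2})^\times$ and set
\begin{gather*}
\varkappa(u)=\frac{(1-qu)(1-q^{-1}u)}{(1-u)^2},\qquad
h_i(u)=\frac{q^{\wp_i}u-q^{-\wp_i}u^{-1}}{u-u^{-1}}\,\varkappa(u)^{\theta_i},\\
\Xi_i(u)=\zeta_i\zeta_{\tau i}\,h_i(u)\,
\frac{\Z_i(u)\prod_{j\leftrightarrow i}\W_j(u)}{\W_i(qu)\W_i(q^{-1}u)},\qquad
\chi_i^\circ=\frac{\sqrt{-1}\,\zeta_iZ_i(1)}{(1+q)\W_i(q)}
\prod_{j\leftrightarrow i}W_j(1).
\end{gather*}
Note that $\Xi_{\tau i}(u)=\Xi_i(u^{-1})$. Define an assignment $\Phi$ by
$\aT_i(u)\mapsto\Xi_i^+(u)$, by
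\begin{equation}\label{Bmoved}
\begin{split}
B_i(u)\mapsto{}&\frac{q^{1-|\wp_i|}\zeta_i}{1-q^2}\sum_{r=1}^{\bv_i}
\delta\Big(\frac{w_{i,r}}{qu}\Big)\frac{Z_i(u)}{\W_{i,r}(w_{i,r})}
\prod_{j\to i}\W_j(u)\,\partial_{i,r}^{-1}\\
&-\frac{q\zeta_i}{1-q^2}\sum_{r=1}^{\bv_{\tau i}}\delta(qw_{\tau i,r}u)
\frac{Z_i(u)}{\W_{\tau i,r}(w_{\tau i,r})}
\prod_{\tau j\leftarrow\tau i}\W_{\tau j}(u^{-1})\,\partial_{\tau i,r}
\end{split}
\end{equation}
for $i\notin\I_0$, and by
\begin{equation}\label{Bfixed}
\begin{split}
B_i(u)\mapsto{}&\theta_i\,\delta(u)\chi_i^\circ
+\frac{\zeta_i}{1-q^2}\sum_{r=1}^{\bv_i}
\delta\Big(\frac{w_{i,r}}{qu}\Big)\frac{Z_i(u)}{\W_{i,r}(w_{i,r})}
\prod_{j\to i}\W_j(u)\prod_{\substack{j\leftarrow i\\ j\in\I_0}}W_j(u^{-1})\,
\partial_{i,r}^{-1}\\
&+\frac{q\zeta_i}{1-q^2}\sum_{r=1}^{\bv_i}\delta(qw_{i,r}u)
\frac{\varkappa(u)^{\theta_i}Z_i(u)}{\W_{i,r}(w_{i,r})}
\prod_{\substack{j\leftarrow i\\ j\notin\I_0}}\W_j(u^{-1})
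\prod_{\substack{j\leftarrow i\\ j\in\I_0}}W_j(u^{-1})\,\partial_{i,r}
\end{split}
\end{equation}
for $i\in\I_0$. Call a pair $(i,j)$ \emph{exceptional} if $i\in\I_0$,
$i\leftrightarrow j$ and $\theta_j=1$.

\begin{thm}[iGKLO representations]\label{thm}
For every $\theta$ satisfying \eqref{theta}, the assignment $\Phi$ preserves the
relations \eqref{HH}--\eqref{BB0} and the Serre relations of all non-exceptional
pairs. For an exceptional pair,
\begin{equation}\label{defect}
\Phi(\bS_{ij}-\bT_{ij})=q^{-1}\,\Xi_i(q)\,\chi_j^\circ\;\delta(v)\,
\Sym\,\delta(u_1/q)\,\delta(qu_2).
\end{equation}
Hence $\Phi$ defines a unique $\bC(q^{1/2})[\bm z^{\pm1}]$-algebra homomorphism
\[
\Phi_\mu^\lambda:\Ui_\mu[\bm z^{\pm1}]\longrightarrow\Aq
\]
in each of the following situations:
\begin{enumerate}
\item there is no exceptional pair;
\item $\theta$ is arbitrary, and the Serre relations of the exceptional pairs
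are imposed with the denominator $(u_1-qv)(u_2-qv)$ cleared;
\item $\theta$ is arbitrary, the relations are unchanged, and for each
exceptional pair $(i,j)$ we have $\bw_i\geqslant1$ and specialize $z_{i,1}=q$.
\end{enumerate}
\end{thm}

The inequality in (3) can always be arranged by adding the same fundamental
coweights to $\lambda$ and $\mu$, which does not change the $\bv_i$.

\begin{rem}\label{rem:changes}
Our definitions differ from those printed in \cite{LWW26} in two places.
First, we invert the elements $1-q^mw_{i,r}w_{\tau i,s}$ also for $i\ne\tau i$.
This is needed for $\W_{i,r}(w_{i,r})$ to be invertible.
Second, \eqref{Bmoved} has $q^{1-|\wp_i|}$ in place of $q^{|\wp_i|}$. The two
agree unless $c_{i,\tau i}=0$. In that case the proof of Lemma~\ref{lem:res}
shows that the printed constant gives $q^{-1}$ times the right-hand side of
\eqref{BB0}.
\end{rem}

\begin{rem}\label{rem:counter}
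For generic $\bm z$ the right-hand side of \eqref{defect} is nonzero, so
exceptional pairs cannot be ignored. Here is a direct example. Take split type
$A_2$ with $\lambda=\mu=0$ and $(\theta_1,\theta_2)=(0,1)$. The coefficient of
$u_1^0u_2^0v^{-s}$ in $\bS_{12}=\bT_{12}$ is twice the usual $\imath$Serre
relation (cf.\ \cite{LW21})
\[
B_{1,0}^2B_{2,s}-[2]B_{1,0}B_{2,s}B_{1,0}+B_{2,s}B_{1,0}^2=-q^{-1}\bK_1B_{2,s}.
\]
The formulas send $B_{1,0}\mapsto0$, $\bK_1\mapsto\zeta_1^2$ and
$B_{2,s}\mapsto\sqrt{-1}\,\zeta_2/(1+q)$, which violates it. The additive
construction in \cite[\S3.1]{LWW25} does take the neighbours of $i\in\I_0$ into
account, through the quantity $\vartheta_i=\max\{\theta_j\mid c_{ij}\neq0\}$.
\end{rem}

\section{Proof of Theorem \ref{thm}: the quadratic relations}\label{sec:quad}

In this section, we verify \eqref{HH}--\eqref{BB0}. We write $B_i(u)$ for its
image under $\Phi$. For a monomial $D$ in the $\partial_{i,r}^{\pm1}$ we write
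$D(f)=DfD^{-1}$.

\subsection{A uniform formula for $B_i(u)$}

Let $X_i$ consist of the symbols $(i,r,+)$ for $1\leqslant r\leqslant\bv_i$ and
$(i,r,-)$ for $1\leqslant r\leqslant\bv_{\tau i}$. For $a=(i,r,\eps)$ put
$\bar a=(\tau i,r,-\eps)\in X_{\tau i}$. For $a=(i,r,+)$ put
$w_a=w_{\bar a}=w_{i,r}$ and $D_a=D_{\bar a}^{-1}=\partial_{i,r}^{-1}$. For any
symbol $a$, of sign $\eps=\pm1$, define
\[
x_a=q^{-1}w_a^{\eps},\qquad f_a(u)=w_a^{-1/2}(1-w_au^{-\eps}).
\]
Then $\W_i=\prod_{a\in X_i}f_a$ and $f_{\bar a}(u)=f_a(u^{-1})$. The operator
$D_a$ moves only $w_a$, by $D_a(w_a^{1/2})=q^{-\eps}w_a^{1/2}$. Therefore
$D_a(x_a)=q^{-2}x_a$ and $D_a(x_{\bar a})=x_a^{-1}$, and we have the \emph{shift
rule}
\begin{equation}\label{shift}
D_a\big(f_a(u)\big)=g(u,x_a)\,f_a(u).
\end{equation}

For every edge $j\to i$ and all $a\in X_i$, $b\in X_j$, draw an arrow $b\to a$,
with one exception: if $i,j\in\I_0$ and $a$ has sign $-$, draw $a\to b$ instead.
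By our choice of orientation,
\begin{equation}\label{arrows}
b\to a\iff\bar a\to\bar b .
\end{equation}
For $a\in X_i$ set
\begin{equation}\label{A}
\chi_a=A_aD_a,\qquad
A_a=\frac{\kappa_a\zeta_iw_a^{1/2}}{1-q^2}\,Z_i(x_a)\,
\frac{\prod_{b\to a}f_b(x_a)}{\prod_{b\in X_i\setminus\{a\}}f_b(qx_a)} .
\end{equation}
Here, for the signs $+$ and $-$ respectively, $\kappa_a$ is $q^{1-|\wp_i|}$ and
$-q$ if $i\notin\I_0$, and is $1$ and $q\varkappa(x_a)^{\theta_i}$ if
$i\in\I_0$. If $\theta_i=1$, add one more symbol $o=o_i$, with $\bar o=o$,
$x_o=1$, $D_o=1$ and $\chi_o=A_o=\chi_i^\circ$. Let $\hX_i$ be $X_i$ together
with $o_i$, when it exists. Then \eqref{Bmoved} and \eqref{Bfixed} both read
\begin{equation}\label{B}
B_i(u)=\sum_{a\in\hX_i}\delta(x_a/u)\,\chi_a .
\end{equation}

Indeed, the denominator $\W_{i,r}(w_{i,r})$ or $\W_{\tau i,r}(w_{\tau i,r})$ of
the summand $a$ is $w_a^{-1/2}\prod_{b\in X_i\setminus\{a\}}f_b(qx_a)$. For the
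numerators, use $\W_{\tau j}(u^{-1})=\W_j(u)$ and the orientation. A neighbour
$j\to i$ contributes $\W_j(u)$ to both sums, or only to the first if
$i,j\in\I_0$. A neighbour $j\leftarrow i$ contributes only if $i,j\in\I_0$. It
then gives both sums the factor $W_j(u^{-1})$, which is the product of the
$f_b(u)$ over $b\in X_j$ of sign $-$.

\subsection{Relations \eqref{HH} and \eqref{HB}}

At $u=\infty$ the function $\Xi_i$ has order
$\bw_{\tau i}-2\bv_{\tau i}+\sum_{j\leftrightarrow i}\bv_{\tau j}=\ell_{\tau i}$,
and its leading coefficient is a unit of $\Aq$. So $\Xi_i^+$ determines the
images of $\bK_{\tau i}^{\pm1}$ and $\Theta_{i,r}$. This gives uniqueness, and
\eqref{HH} is clear.

Let $b\in X_j$. The variable $w_b$ enters $\Xi_i(u)$ only through $f_b$ and
$f_{\bar b}$. By \eqref{shift} and \eqref{g},
\[
D_b\big(\Xi_i(u)\big)=g_{c_{ij}}(u,x_b)\,g_{c_{\tau i,j}}(u^{-1},x_b)\,\Xi_i(u).
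\]
This also holds for $b=o_j$, since then $c_{\tau i,j}=c_{ij}$ and
$g_c(u,1)g_c(u^{-1},1)=1$. With \eqref{B}, it proves \eqref{HB}.

\subsection{Products of two summands}

\begin{lem}\label{lem:exch}
If $a\in\hX_i$, $b\in\hX_j$ and $b\notin\{a,\bar a\}$, then
$\chi_b\chi_a=g_{c_{ij}}(x_a,x_b)\,\chi_a\chi_b$.
\end{lem}

\begin{proof}
Put $\rho(b,a)=D_b(A_a)/A_a$. We must show that
$\rho(b,a)/\rho(a,b)=g_{c_{ij}}(x_a,x_b)$. Suppose first that $a\in X_i$ and
$b\in X_j$. Only the factors $f_b,f_{\bar b}$ of $A_a$ and $f_a,f_{\bar a}$ of
$A_b$ contribute, each according to \eqref{shift}.

By \eqref{arrows}, $f_{\bar b}$ occurs in the numerator of $A_a$ exactly when
$f_{\bar a}$ occurs in that of $A_b$. Both occur in the denominators exactly
when $j=\tau i$. Their contributions, such as $g(x_a^{-1},x_b)$ and
$g(x_b^{-1},x_a)$, depend only on $x_ax_b$, so they cancel in the quotient.

Now consider $f_b$ in $A_a$ and $f_a$ in $A_b$. If $c_{ij}=0$, neither occurs.
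If $c_{ij}=-1$, exactly one occurs, and it contributes $g(x_a,x_b)$ or
$g(x_b,x_a)^{-1}$, which are equal. If $i=j$, both occur in the denominators and
contribute $g(qx_b,x_a)/g(qx_a,x_b)=g_2(x_a,x_b)$.

Next let $a=o_i$ and $b\in X_j$, so that $\rho(a,b)=1$. The part of
$\chi_i^\circ$ involving $w_b$ is $1$, $f_b(1)$ or $(f_b(q)f_b(q^{-1}))^{-1}$
according as $c_{ij}$ is $0$, $-1$ or $2$. So $\rho(b,a)=g_{c_{ij}}(1,x_b)$. The
case $a\in X_i$, $b=o_j$ is symmetric. Finally, $\chi_i^\circ$ and
$\chi_j^\circ$ commute, and in this case $c_{ij}=0$ by \eqref{theta}.
\end{proof}

Put $\Psi_i(u)=(u-u^{-1})\Xi_i(u)$. Its poles other than $0,\infty$ are simple.
They lie at $x_a$ for $a\in X_i$, at $x_b^{-1}$ for $b\in X_{\tau i}$, and at
$1$ if $\theta_i=1$. For $a\in\hX_i$ put
\[
m_a=(x_a-q^{c_{i,\tau i}}x_a^{-1})\,\chi_a\chi_{\bar a}\in\bF .
\]

\begin{lem}\label{lem:res}
We have $m_a=\gamma_i\res_{x_a}\Psi_i$ for $a\in X_i$, and
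$2m_{o_i}=\gamma_i\res_1\Psi_i$ if $\theta_i=1$.
\end{lem}

\begin{proof}
Let $a\in X_i$ have sign $\eps$, and write $x=x_a$. Since
$f_a(qu)=w_a^{-1/2}(1-(x/u)^\eps)$ and $f_a(x/q)=w_a^{-1/2}(1-q^{2\eps})$,
\[
\res_x\Xi_i=\frac{q^{1-\eps}w_a}{1-q^2}\,h_i(x)\,N,\qquad
N:=\frac{\zeta_i\zeta_{\tau i}\Z_i(x)\prod_{j\leftrightarrow i}\W_j(x)}
{\prod_{b\in X_i\setminus\{a\}}f_b(qx)f_b(x/q)} .
\]
By \eqref{arrows}, $A_{\bar a}$ contains $f_{\bar b}(x_{\bar a})$ in the
numerator for $a\to b$, and $f_{\bar b}(qx_{\bar a})$ in the denominator for
$b\in X_i\setminus\{a\}$. As $D_a(x_{\bar a})=x^{-1}$, the operator $D_a$ turns
these into $f_b(x)$ and $f_b(x/q)$, which are the factors of $N$ missing from
$A_a$. For $b=\bar a$ the shift rule gives one additional factor $e$. It is
$g(x^{-1},x)$ if $i\to\tau i$, it is $g(qx^{-1},x)^{-1}$ if $i=\tau i$, and it
is $1$ otherwise. With $\kappa=\kappa_aD_a(\kappa_{\bar a})$ we get
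\[
\chi_a\chi_{\bar a}=A_aD_a(A_{\bar a})
=\frac{q^{-\eps}w_a\,\kappa\,e}{(1-q^2)^2}\,N
=\frac{\kappa\,e}{q(1-q^2)h_i(x)}\,\res_x\Xi_i .
\]
The values are as follows.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c|c}
&\kappa&e&h_i(x)\\ \hline
i=\tau i&q\varkappa(x)^{\theta_i}&q\,\dfrac{x-x^{-1}}{x-q^2x^{-1}}
&\varkappa(x)^{\theta_i}\\
c_{i,\tau i}=0&-q^2&1&1\\
i\leftarrow\tau i&-q^{3/2}&1&q^{1/2}\,\dfrac{x-q^{-1}x^{-1}}{x-x^{-1}}\\
i\to\tau i&-q^{3/2}&q^{-1}\dfrac{x-qx^{-1}}{x-q^{-1}x^{-1}}
&q^{-1/2}\,\dfrac{x-qx^{-1}}{x-x^{-1}}
\end{array}
\]
In every row the coefficient of $\res_x\Xi_i$ is
$\gamma_i(x-x^{-1})/(x-q^{c_{i,\tau i}}x^{-1})$, which proves the first claim.

If $\theta_i=1$, then $\W_i(q^{-1})=\W_i(q)$ and
$\prod_{j\leftrightarrow i}\W_j(1)=\prod_{j\leftrightarrow i}W_j(1)^2$. Hence
\[
\res_1\Psi_i=-2(1-q)(1-q^{-1})(1+q)^2(\chi_i^\circ)^2
=2\gamma_i^{-1}(1-q^2)(\chi_i^\circ)^2=2\gamma_i^{-1}m_{o_i}.\qedhere
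\]
\end{proof}

\subsection{Relations \eqref{BB} and \eqref{BB0}}

Substitute \eqref{B} into $R_{ij}(u,v)$, using
\[
\delta(x_a/u)\chi_a\cdot\delta(x_b/v)\chi_b
=\delta(x_a/u)\,\delta\big(D_a(x_b)/v\big)\,\chi_a\chi_b .
\]
The terms with $b\notin\{a,\bar a\}$ cancel by Lemma~\ref{lem:exch}. The terms
with $b=a\in X_i$ are supported on $u=q^2v$ or $v=q^2u$, where their
coefficients vanish. Only the terms with $b=\bar a$ remain. So $R_{ij}=0$ for
$j\ne\tau i$, and
\[
R_{i,\tau i}(u,v)=\delta(uv)\Big(\sum_{a\in\hX_i}\delta(x_a/u)\,m_a
+\sum_{b\in\hX_{\tau i}}\delta(x_b/v)\,m_b\Big).
\]
Since $\Psi_{\tau i}(u)=-\Psi_i(u^{-1})$, we have
$\res_{x_b}\Psi_{\tau i}=\res_{1/x_b}\Psi_i$. By Lemma~\ref{lem:res} and
\eqref{pf}, the last display equals
$\gamma_i\delta(uv)(\Psi_i^+(u)-\Psi_i^-(u))$. This is the image of the
right-hand side of \eqref{BB}.

If $c_{ij}=0$, the same substitution gives
\[
[B_i(u),B_j(v)]=\delta_{\tau i,j}\,\delta(uv)
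\Big(\sum_{a\in X_i}\delta(x_a/u)\,\chi_a\chi_{\bar a}
-\sum_{b\in X_j}\delta(x_b/v)\,\chi_b\chi_{\bar b}\Big).
\]
For $j=\tau i$ we have $h_i=1$, $\chi_a\chi_{\bar a}=\gamma_i\res_{x_a}\Xi_i$
and $\chi_b\chi_{\bar b}=-\gamma_i\res_{1/x_b}\Xi_i$. Now \eqref{pf} gives
\eqref{BB0}.

\section{Proof of Theorem \ref{thm}: the Serre relations}\label{sec:serre}

In this section, we fix $i\leftrightarrow j$ and deduce the Serre relation from
Section~\ref{sec:quad}. Recall that $L=u_1+u_2-[2]v$.

\subsection{The Serre relations multiplied by $L$}

\begin{lem}\label{lem:L}
In any algebra in which \eqref{HB} and \eqref{BB} hold,
$L\cdot(\bS_{ij}-\bT_{ij})=0$.
\end{lem}

\begin{proof}
Write $E_k=B_i(u_k)$, $F=B_j(v)$, $P=R_{ii}(u_1,u_2)$ and $Q_k=R_{ij}(u_k,v)$.
In the free algebra on the $B$'s,
\begin{equation}\label{key}
L\,\bS_{ij}=PF-q^{-2}FP+[2]\,\Sym\big(qE_1Q_2-Q_2E_1\big).
\end{equation}
Indeed, both sides are symmetric in $u_1,u_2$, and the coefficients of
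$E_1E_2F$, $E_1FE_2$ and $FE_1E_2$ on the right are
\begin{align*}
(u_1-q^2u_2)+q[2](u_2-q^{-1}v)&=L,\\
q[2](v-q^{-1}u_2)-[2](u_1-q^{-1}v)&=-[2]L,\\
-q^{-2}(u_1-q^2u_2)-[2](v-q^{-1}u_1)&=L.
\end{align*}
Now substitute \eqref{BB} for $P$ and $Q_k$. Rational factors below are expanded
term by term as in Section~\ref{sec:alg}. Expansion is a ring homomorphism, so
identities between rational functions may be used.

If $\tau i\notin\{i,j\}$, then $P=Q_k=0$, and we are done.

If $\tau i=i$, then $Q_k=0$. Since $P$ contains $\delta(u_1u_2)$, relation
\eqref{HB} gives $FP=g(u_1,v)g(u_2,v)PF$. As
\[
1-q^{-2}g(u_1,v)g(u_2,v)=\frac{(q^{-1}-q)\,v\,L}{(u_1-qv)(u_2-qv)},
\]
the right-hand side of \eqref{key} is $L$ times \eqref{S2}.

If $\tau i=j$, then $P=0$. Since $Q_2$ contains $\delta(u_2v)$, relation
\eqref{HB} gives $E_1Q_2=g_2(u_2,u_1)g(v,u_1)Q_2E_1$. Here
\[
q\,g_2(u_2,u_1)g(v,u_1)-1=\frac{q(q^2-1)\,u_1\,L}{(u_1-q^2u_2)(qu_1-v)},
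\]
and $u_1/(u_1-q^2u_2)=v/(v-q^2u_1^{-1})$ when $u_2v=1$. So the right-hand side
of \eqref{key} is $L$ times \eqref{S3}.
\end{proof}

\subsection{Completing the proof}

Let $M\subset\bF^\times$ be the group generated by $q$ and the $w_{k,r}$. For
$p=(t_1,t_2,s)\in M^3$ put
$\delta_p=\delta(t_1/u_1)\delta(t_2/u_2)\delta(s/v)$.

By \eqref{B}, $\Phi(\bS_{ij})$ is a finite sum of terms $\delta_p\,d$ with
$d\in\mathscr D$, in which $t_1\in q^{\bZ}x_a$ and $s\in q^{\bZ}x_b$ for some
$a\in\hX_i$, $b\in\hX_j$. The series $\Phi(\bT_{ij})$ is also a finite sum of
terms $\delta_p\,d$. To see this, note that for $\tau i=i$ it equals
\begin{equation}\label{T2}
\delta(u_1u_2)\sum_{b\in\hX_j}\delta(x_b/v)\,(\phi_b^+-\phi_b^-)(u_1)\,\chi_b,
\qquad\phi_b(u)=\frac{x_b\Psi_i(u)}{(u-qx_b)(u^{-1}-qx_b)},
\end{equation}
and for $\tau i=j$ it equals
\begin{equation}\label{T3}
\begin{gathered}
\Sym\,\delta(u_2v)\sum_{a\in X_i}\delta(x_a/u_1)\,
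(\psi_a^+-\psi_a^-)(u_2)\,\chi_a,\\
\psi_a(u)=\frac{(1+q^2)u^{-1}\Psi_i(u)}{(qx_a-u^{-1})(u^{-1}-q^2x_a^{-1})}.
\end{gathered}
\end{equation}
The poles of $\Psi_i$ have the form $q^{\pm1}w^{\pm1}$ or $1$, where $w$ is one
of the $w_{k,r}$. The new denominators vanish at two distinct points of the form
$w^{\pm1}$, $q^{-3}w^{\pm1}$ or $q^{\pm1}$. So all poles other than $0,\infty$
are simple and lie in $M$, and \eqref{pf} applies.

Thus $\Phi(\bS_{ij}-\bT_{ij})=\sum_p\delta_p\,d_p$, a finite sum. The $\delta_p$
are linearly independent, and $L\delta_p=L(p)\delta_p$ with $L(p)\in\bF$. By
Lemma~\ref{lem:L}, $d_p=0$ unless $t_1+t_2=qs+q^{-1}s$. The elements of $M$ are
linearly independent over $\bC$, so this equation says that $p$ is a
\emph{wheel}:
\[
\{t_1,t_2\}=\{qs,\,q^{-1}s\}.
\]
It remains to find the wheels that occur.
\begin{itemize}
\item None occurs in $\Phi(\bS_{ij})$. Indeed, $x_a/x_b\in q^{\bZ}$ forces $a=b$
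or $(a,b)=(o_i,o_j)$, whereas $i\ne j$ and $\theta_i\theta_j=0$.
\item None occurs in \eqref{T3}. There $t_1s=1$ or $t_2s=1$, so a wheel would
have $s^2=q^{\pm1}$, which is impossible in $M$.
\item In \eqref{T2} we have $t_1t_2=1$, so a wheel has $s=1$. Then $b=o_j$, and
the pair $(i,j)$ is exceptional.
\end{itemize}
This proves the Serre relations of all non-exceptional pairs.

For an exceptional pair, $\Phi(\bS_{ij}-\bT_{ij})$ is minus the part of
\eqref{T2} supported at the two wheels $(q^{\pm1},q^{\mp1},1)$. For $b=o_j$ we
have $\phi_b(u^{-1})=-\phi_b(u)$ and
\[
\res_{q^{-1}}\phi_b=\res_q\phi_b
=\frac{(q-q^{-1})\Xi_i(q)}{q(q^{-1}-q)}=-q^{-1}\Xi_i(q).
\]
This gives \eqref{defect}. Statement (1) of the theorem is now immediate.
Statement (2) holds because $(u_1-qv)(u_2-qv)$ vanishes at both wheels.
Statement (3) holds because $\Xi_i(q)$ contains the factor $1-z_{i,1}/q$.
Theorem~\ref{thm} is proved. \qed

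\end{document}
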